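\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Mpl}{M_{\rm pl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title{Axion Quality Without a Landau Pole: Baryon to the Fifth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In supersymmetric QCD with $N_f=N_c$, spontaneously broken baryon number provides an axion that is protected up to dimension $N_c+2$. We derive an exact threshold formula for this theory and find that, with TeV-scale superpartners, the existing model reaches sufficient quality only at the price of a QCD Landau pole below the Planck scale. We remove the conflict by letting the baryon generate the Higgs $\mu$ term, with the bare term forbidden by a discrete gauge symmetry. With no additional charged flavors, anomaly cancellation forces this symmetry to be $\Z_5$. The leading correction to the axion potential then arises at dimension $5N_c+2$ and gives $\theta_{\rm eff}\sim10^{-14}$ for TeV-scale $\mu$ and soft masses, independently of $N_c$ and of the decay constant. The gauge couplings unify and remain perturbative up to the Planck scale. Six to ten colors give $f_a\sim10^{15}$--$10^{16}$ GeV.
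\end{abstract}

\section{Introduction}

The Peccei-Quinn (PQ) mechanism relaxes the QCD vacuum angle to zero and predicts a light axion~\cite{PQ}. It works only if all other sources of PQ breaking displace that angle by less than $10^{-10}$~\cite{nEDM}. Planck-suppressed operators generically do far more, which is the axion quality problem~\cite{quality}. The problem is most severe at large decay constant: near the unification scale, operators must be forbidden up to dimension 30 or 40.

Gauge invariance can forbid such operators if the axion is composite~\cite{composite}. A particularly economical example is due to Agrawal, Hook, Loladze and Reig~\cite{AHLR}, who identify the PQ symmetry with the baryon number of supersymmetric QCD (SQCD) with $N_f=N_c$. It is first violated at dimension $N_c+2$, which for $N_c=10$ allows $f_a\lesssim5\times10^{11}$ GeV. They note that the colored mesons produce a low Landau pole, and propose to raise it by making the mesons heavier.

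In this paper we show that heavier mesons cannot move this pole above the Planck scale, and we construct a model that has no such pole. Our starting point is that a theory containing all gauge-invariant operators needs a symmetry to keep the Higgs doublets light. We take it to be a discrete gauge symmetry broken by the baryon, so that the baryon generates $\mu$. Anomaly cancellation then fixes both the order of the symmetry and the embedding of the Standard Model (SM) in the flavor group. The leading PQ-violating operator is the fifth power of the baryon, and
\begin{equation}
\theta_{\rm eff}\sim\frac{m\,\mu^5}{\Mpl^2\,\chi}\,,
\end{equation}
where $m$ is a soft mass and $\chi$ is the QCD topological susceptibility. Neither $\theta_{\rm eff}$ nor the Planck-scale gauge couplings depend on $f_a$. For $N_c=10$ the operator dimension rises from 12 to 52, and the decay constant is about $10^{16}$ GeV.

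Several ingredients have earlier sources. The link between $\mu$ and the axion is due to Kim and Nilles, and was applied to hidden-sector condensates by Chun, Kim and Nilles~\cite{KN}. Discrete gauge symmetries protecting elementary axions are studied in Refs.~\cite{discrete,BM,CY}. Of these, Bhattiprolu and Martin~\cite{BM} treat intermediate-scale Kim-Nilles models, allowing doublets and triplets of different PQ charge, while Choi and Yanagida~\cite{CY} reach $f_a\sim10^{15}$ GeV with a discrete $R$ symmetry. The closest composite models are those of Lillard and Tait~\cite{LT} and of Gherghetta, Murayama, Noether and Qu\'ilez~\cite{GMNQ}. The first uses the baryons of two confining groups and a gauged $U(1)$, obtains $\mu$ as a meson mass, and allows $f_a\lesssim3\times10^{11}$ GeV for $SU(5)$. The second allows $f_a\lesssim1.5\times10^{15}$ GeV with a chiral $SU(14)\times\Z_{12}$ theory. The model below reaches that range with $SU(6)\times\Z_5$, and goes beyond it at no further cost in quality or in running.

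\section{Supersymmetric QCD with gauged flavor}
\label{sec:sqcd}

Let $N_c=N_f=N$, and normalize the quarks $Q,\tilde Q$ canonically at $\Mpl=2.4\times10^{18}$ GeV. The baryons $B=\det Q$ and $\tilde B=\det\tilde Q$ obey~\cite{Seiberg}
\begin{equation}
\det(Q\tilde Q)-B\tilde B=\Lambda^{2N},
\end{equation}
where $\Lambda$ is the holomorphic scale. The moduli space is smooth. We work on the branch $Q\tilde Q=0$, where $SU(N)_L\times SU(N)_R$ is unbroken and
\begin{equation}
B=\Lambda^Ne^{A},\qquad \tilde B=-\Lambda^Ne^{-A},\qquad A=\sigma+ia\,.
\end{equation}
Here $a$ is the axion and $\sigma$ the saxion. We normalize $U(1)_B$ so that $B$ has charge one, and define
\begin{equation}
b=\frac{B}{\Mpl^{N-1}}\,,\qquad \tilde b=\frac{\tilde B}{\Mpl^{N-1}}\,,\qquad \M=\frac{Q\tilde Q}{\Mpl}\,.
\end{equation}

Embed the SM gauge group in $SU(N)_L\times SU(N)_R$. Let $\ell_i$ and $r_i$ be twice the Dynkin indices of the flavor representations of $Q$ and $\tilde Q$ under its $i$-th factor, with hypercharge in $SU(5)$ normalization. The effect of this sector on the SM couplings can be found exactly.

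First treat $SU(N)_L$ as a background gauge group. Its holomorphic coupling is $S=2\pi/\alpha-i\theta$ in the quark theory, and we call it $S'$ in the meson theory. The mesons have the same index as $Q$, so $e^{S-S'}$ is independent of the renormalization scale. It is also holomorphic in $A$. The mixed anomaly gives $e^{-S}$ a spurious $U(1)_B$ charge of one, while $e^{-S'}$ is neutral because the mesons are. Hence $e^{S-S'}$ is a constant times $e^{-A}$.

The constant can be evaluated at weak coupling. For $\tilde Q=v\,\mathbf 1$ with $v\gg\Lambda$, the massive vector multiplets are $SU(N)_L$ singlets, and $\M=(v/\Mpl)Q$. The rescaling anomaly~\cite{rescaling} for these $N$ fundamentals gives
\begin{equation}
e^{-S'}=e^{-S}\left(\frac{v}{\Mpl}\right)^N=e^{-S}\,\frac{\tilde b}{\Mpl}\,.
\end{equation}
The last form therefore holds on the whole branch. For $SU(N)_R$, $\tilde b$ is replaced by $b$.

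Now give masses to the mesons, and to any other new charged fields, so that only the minimal supersymmetric SM (MSSM) and $A$ remain. This multiplies $e^{-S'_i}$ by $C_i$, the usual product of holomorphic mass determinants in Planck units. With our normalization of $\M$, the entries of these determinants are dimensionless couplings of the ultraviolet superpotential, of order one or smaller. We obtain
\begin{equation}
\label{eq:threshold}
\alpha_i^{-1}(\Mpl)=\bar\alpha_i^{-1}-\frac1{2\pi}\left[\ell_i\ln\frac{\Mpl}{|\tilde b|}+r_i\ln\frac{\Mpl}{|b|}-\ln|C_i|\right],
\end{equation}
where $\bar\alpha_i$ is the MSSM coupling extrapolated to $\Mpl$. This relation is exact for holomorphic couplings. Converting to physical couplings adds the familiar two-loop logarithms, which shift $\alpha_i^{-1}$ by order one. We quote one-loop numbers. For superpartners at 1 TeV, where $\alpha_{1,2,3}^{-1}=(57.4,\,30.8,\,11.1)$,
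\begin{equation}
\label{eq:mssm}
\bar\alpha_{1,2,3}^{-1}=(20.2,\ 25.2,\ 28.0)\,.
\end{equation}

The same variables $b,\tilde b$ control the axion quality. After supersymmetry breaking, a term $\delta W\propto e^{nA}$ gives the potential $2m|\delta W|\cos(na+\delta)$, with $m$ of order the gravitino mass. QCD gives $\chi\bar\theta^2/2$, where $\chi=(75.5\ {\rm MeV})^4$~\cite{chi} and $\bar\theta=\mathcal A\,a$ for anomaly coefficient $\mathcal A$ and a suitable origin of $a$. The minimum lies at
\begin{equation}
\label{eq:shift}
\theta_{\rm eff}=\left|\frac{n}{\mathcal A}\right|\frac{2m\,|\delta W\sin\delta|}{\chi}\,.
\end{equation}

In Ref.~\cite{AHLR}, $Q$ contains a vector of $SO(10)$, so $\ell_3=2$, $r_3=0$ and $\mathcal A=2$.\footnote{The triplet and the antitriplet each have an instanton zero mode. The domain wall number is thus two, twice the Dynkin index used in Ref.~\cite{AHLR}.} The term $\delta W=\Mpl^2\tilde b$ is allowed. For $m=1$ TeV and a generic phase, $\theta_{\rm eff}<10^{-10}$ requires $\ln(\Mpl/|\tilde b|)>167$. Equation~\eqref{eq:threshold} then gives
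\begin{equation}
\label{eq:nogo}
\alpha_3^{-1}(\Mpl)<-25+\frac{\ln|C_3|}{2\pi}
\end{equation}
for every $N$ and $\Lambda$, so there is a Landau pole below $\Mpl$. Lowering $m$ to 40 keV only changes $-25$ to $-20$. Raising the meson mass through a new field, with $W=y\phi Q\tilde Q+M_\phi\phi^2$, does not help either. The determinant of the $(\M,\phi)$ mass matrix is independent of $M_\phi$, so the running due to $\phi$ cancels the gain from heavier mesons.

The difficulty persists for other embeddings, and under any additional non-$R$ discrete gauge symmetry that acts only on the new sector. Such a symmetry must leave the low-energy QCD coupling invariant. It therefore allows
\begin{equation}
\delta W=\Mpl^3\,(\tilde b/\Mpl)^{\ell_3}(b/\Mpl)^{r_3},
\end{equation}
which has $|n|=|\mathcal A|$. For $m=1$ TeV and $|C_3|\lesssim1$, equations~\eqref{eq:threshold} and \eqref{eq:shift} give $\alpha_3^{-1}(\Mpl)\lesssim28.0-26.7=1.3$, which is strong coupling. This is a field theory counterpart of the large instanton action required of string axions~\cite{SW}. We evade it by letting the protecting symmetry act on the MSSM.

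\section{The model}

The gauge group is $SU(N)\times G_{\rm SM}\times\Z_5$, together with the usual matter parity, and $N\geq6$ is even. The charged flavors are those of Ref.~\cite{AHLR}, namely
\begin{equation}
T=(\mathbf3,\mathbf1)_{-1/3}\,,\qquad D=(\mathbf1,\mathbf2)_{1/2}
\end{equation}
and their conjugates. We place the triplets in $Q$ and the doublets in $\tilde Q$, and fill the remaining flavors with SM singlets. Table~\ref{tab:fields} lists all the fields.

\begin{table}[ht]
\centering
\begin{tabular}{|c||cc|cc||ccccc|cc|}
\hline
&\multicolumn{2}{c|}{$Q$}&\multicolumn{2}{c||}{$\tilde Q$}&\multicolumn{7}{c|}{MSSM}\\
&$T,\bar T$&$s$&$D,\bar D$&$\tilde s$&$q$&$u^c$&$d^c$&$L$&$e^c$&$H_u$&$H_d$\\
\hline
$SU(N)$&$\mathbf N$&$\mathbf N$&$\bar{\mathbf N}$&$\bar{\mathbf N}$&1&1&1&1&1&1&1\\
copies&1&$N-6$&1&$N-4$&3&3&3&3&3&1&1\\
$P$&$1/N$&$1/N$&$-1/N$&$-1/N$&0&1&0&1&$-1$&$-1$&0\\
parity&$+$&$-$&$+$&$+$&$-$&$-$&$-$&$-$&$-$&$+$&$+$\\
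\hline
\end{tabular}
\caption{Chiral superfields. The flavors $s,\tilde s$ are SM singlets. The charge $P$ generates the accidental PQ symmetry. Only $e^{2\pi iP/5}$ is gauged; its fifth power lies in the center of $SU(N)$.}
\label{tab:fields}
\end{table}

As in Ref.~\cite{AHLR}, we include every gauge-invariant operator with a coefficient of order one in Planck units, and we assume gravity mediation. The supersymmetry-breaking sector is neutral under $\Z_5$.

\subsection{Quark picture and anomalies}

We first show that the order five and the placement of the flavors are forced. Distribute $T,\bar T,D,\bar D$ between $Q$ and $\tilde Q$ in any way, and set $a_i=\ell_i-r_i$. The baryon must have zero hypercharge. The charged content of $Q$ is then one of
\begin{equation}
\begin{array}{c|ccccc}
Q\supset&\text{none}&D\bar D&TD\ \text{or}\ \bar T\bar D&T\bar T&T\bar TD\bar D\\ \hline
(a_3,a_2)&(-2,-2)&(-2,2)&(0,0)&(2,-2)&(2,2)
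\end{array}
\end{equation}
Consider a family-universal, non-$R$ symmetry $\Z_k$, $k\geq2$, acting on the new quarks as a baryon number rotation with $B$ of unit charge. Require it to allow $BH_uH_d$ and the MSSM Yukawa couplings. Writing $p$ for the integer MSSM charges, this means, modulo $k$,
\begin{equation}
p_{H_d}=-1-p_{H_u},\quad p_{u^c}=-p_q-p_{H_u},\quad p_{d^c}=-p_q-p_{H_d},\quad p_{e^c}=-p_L-p_{H_d}.
\end{equation}
Let $z=3p_q+p_L$, and let $y=6Y$ be the integer hypercharge. The mixed anomalies with $SU(3)^2$, $SU(2)^2$ and $y^2$ are
\begin{equation}
\label{eq:anomalies}
\mathcal A_3=3+a_3,\qquad \mathcal A_2=3z-1+a_2,\qquad \mathcal A_y=126-54z+12a_3+18a_2\,.
\end{equation}
We require all three to vanish modulo $k$.\footnote{The last condition assumes that no heavy state has a hypercharge finer than $1/6$~\cite{IR}. This assumption enters only the uniqueness statement.}

If $a_3=-2$, then $\mathcal A_3=1$ and there is no solution. If $a_3=0$, then $k=3$, but $\mathcal A_2=3z-1$ is not a multiple of three. Thus $a_3=2$ and $k=5$. Next,
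\begin{equation}
\mathcal A_y+18\mathcal A_2=132+36a_2\equiv2+a_2\pmod5\,,
\end{equation}
which selects $a_2=-2$. Finally, $\mathcal A_2\equiv0$ gives $z\equiv1$. Table~\ref{tab:fields} is a solution of this form.

To show that the $\Z_5$ has no remaining anomaly, we embed it in an anomaly-free $U(1)$. Add a pair $T',\bar T'$ with $P=-2,-3$, six singlets with $P=1,1,4,4,-2,-3$, and two singlets $\varphi_\pm$ with $P=\pm5$. All are neutral under $SU(N)$. The anomalies of $U(1)_P$ are
\begin{equation}
\label{eq:table}
\begin{array}{l|rrrrrr}
&SU(3)^2P&SU(2)^2P&y^2P&yP^2&P&P^3\\ \hline
\text{MSSM}&3&2&72&-30&10&10\\
Q,\tilde Q&2&-2&-12&0&0&0\\
T',\bar T'&-5&0&-60&30&-15&-105\\
\text{singlets}&0&0&0&0&5&95
\end{array}
\end{equation}
Every column sums to zero, and the $SU(N)^2P$ anomaly cancels between $Q$ and $\tilde Q$. So $U(1)_P$ can be gauged. Planck-scale expectation values of $\varphi_\pm$ break it to the group generated by $e^{2\pi iP/5}$. They also give masses to the other added fields, which form pairs of total charge $\pm5$. What remains is Table~\ref{tab:fields}.

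The anomalies of $SU(N)\times G_{\rm SM}$ vanish because both flavor representations are real and have dimension $N$. Since $N-6$ is even, matter parity has no $SU(N)$ anomaly and $B$ is even.

The relevant superpotential terms are
\begin{equation}
\label{eq:W}
W=W_{\rm Yukawa}+\frac{c\,(Q\tilde Q)^2}{\Mpl}+\lambda\frac{B\,H_uH_d}{\Mpl^{N-1}}+\frac{\kappa B^5+\tilde\kappa\tilde B^5}{\Mpl^{5N-3}}+\dots,
\end{equation}
with flavor indices suppressed. The first three terms conserve $P$.

\subsection{Confined picture}
\label{sec:confined}

Every parity-even meson is colored, and every parity-odd meson is colorless. There is therefore no invariant term linear in $Q\tilde Q$, even when the Higgs fields have expectation values. Nor is there a mass term joining a meson to an MSSM field. The even MSSM fields are colorless, and the odd colorless ones, $L$ and $e^c$, carry $\Z_5$ charge while the mesons do not.

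The mesons of each parity form a real representation of the SM. For generic $c$ they are all stabilized at the origin, with mass
\begin{equation}
m_\M\sim\Lambda^2/\Mpl\,.
\end{equation}
Below this scale only the MSSM and $A$ are left, with
\begin{equation}
\label{eq:Weff}
W=W_{\rm Yukawa}+\lambda\,b\,H_uH_d+\frac{\kappa\,b^5+\tilde\kappa\,\tilde b^5}{\Mpl^2}+\dots
\end{equation}
Thus $\mu=\lambda b$. It is exponentially small by dimensional transmutation, since $|b\tilde b|=\Mpl^2e^{-2\pi/\alpha_N}$, where $\alpha_N$ is the holomorphic $SU(N)$ coupling at $\Mpl$. The value $|b|=|\tilde b|=1$ TeV corresponds to $\alpha_N^{-1}=11.3$.

The Higgsino mass fixes $b$, but we also need to bound $\tilde b$. This depends on the saxion potential, and so on the unknown K\"ahler potential $K(\sigma)$. We can do without its form by treating the soft masses as background fields, following Ref.~\cite{AHR}. Let $m_Q^2$ and $m_{\tilde Q}^2$ be the flavor-averaged soft masses. The traceless parts do not contribute at leading order, because the flavor symmetry is unbroken. To leading order in the soft terms and in the SM couplings,
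\begin{equation}
V(\sigma)=V_+(\sigma)+\tfrac12\big(m_Q^2-m_{\tilde Q}^2\big)J(\sigma),\qquad J=\langle Q^\dagger Q-\tilde Q^\dagger\tilde Q\rangle .
\end{equation}
Charge conjugation in SQCD sends $\sigma\to-\sigma$, so $V_+$ and $K$ are even. The operator in $J$ belongs to the conserved baryon current multiplet. A background vector superfield $U$ coupled to it enters as $K(\sigma+NU/2)$, which gives $J=NK'(\sigma)/2$. Positivity of the kinetic term requires $K''>0$. Hence $J$ is odd and has the sign of $\sigma$.

Now take $0<m_Q^2<m_{\tilde Q}^2$. At large $|\sigma|$ the theory is weakly coupled and $V$ grows as $e^{2|\sigma|/N}$, up to logarithms, so a minimum exists. For $\sigma>0$,
\begin{equation}
V(\sigma)-V(-\sigma)=\big(m_Q^2-m_{\tilde Q}^2\big)J(\sigma)<0\,.
\end{equation}
The lowest minimum on the branch therefore has $\sigma\geq0$, that is,
\begin{equation}
\label{eq:order}
|\tilde b|\leq|b|=|\mu/\lambda|\,.
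\end{equation}
We work in this open region of soft masses, with their ratio of order one. The saxion and axino acquire masses from supersymmetry breaking as in Ref.~\cite{AHLR}.

The first two rows of equation~\eqref{eq:table} give the axion couplings. The color anomaly is $\mathcal A=5$. The five minima of the QCD potential are related by the gauged $\Z_5$, so there is one physical vacuum. The electromagnetic anomaly is $\mathcal A_y/36+\mathcal A_2/2=5/3$. Dividing by $\mathcal A/2$ gives $2/3$ for the ratio usually written $E/N$.

\subsection{Axion quality}

We must check that the last term of equation~\eqref{eq:Weff} is the largest source of PQ violation. This is not immediate, since there are PQ-violating operators of much lower dimension, such as $(H_uH_d)^5$, and heavy fields can enhance their effects~\cite{Bonnefoy}.

An $SU(N)$-invariant operator has an integer baryon number $n$ and contains at least $N|n|$ quark fields. On confinement, each set of $N$ such fields, together with $N-1$ inverse powers of $\Mpl$, becomes a factor of the size of $b$ or $\tilde b$. We therefore assign an operator of dimension $d$ the weight
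\begin{equation}
w=d-(N-1)|n|\,,
\end{equation}
which counts $b$ and $\tilde b$ as fields of dimension one. The remaining coefficient is $\Mpl^{3-w}$ in the superpotential and $\Mpl^{2-w}$ in the K\"ahler potential. The argument has three steps.

First, no coefficient is a positive power of $\Mpl$. The SM-singlet superpotential terms with $w<3$ are $b$, $\tilde b$, $b^2$, $\tilde b^2$, $H_uH_d$, $LH_u$ and $s\tilde s$. The $\Z_5$ forbids the first five and matter parity forbids the last two. The only candidates in the K\"ahler potential, $b$ and $\tilde b$, are forbidden too. Inserting further vertices therefore never compensates a Planck suppression.

Second, the $\Z_5$ requires a PQ-violating operator to have $|P|\geq5$. Each MSSM field has $|P|\leq1$, as do $b$ and $\tilde b$, and the mesons are neutral. Such an operator thus has $w\geq5$. A superpotential term with $w=5$ must be built entirely from $\{b,u^c,L\}$ or entirely from $\{\tilde b,e^c,H_u\}$. But $u^c$ and $L$ both have negative hypercharge, and $e^c$ and $H_u$ both have positive hypercharge. Only $b^5$ and $\tilde b^5$ survive.

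Third, integrate out the heavy states. By section~\ref{sec:confined}, confinement produces no tadpoles or mixing masses. The only new parameter of positive dimension in the meson theory is $m_\M$, and it is the lightest heavy threshold. Every PQ-violating term in the low-energy theory then carries at least the factor $\Mpl^{-2}$, and any further weight is suppressed by a scale no smaller than $m_\M$. Let $m_*$ be the largest of $|b|$ and the soft masses. Light fields, through expectation values or loops, supply only powers of $m_*$; power divergences renormalize operators already counted. Superpotential terms with $w>5$, and all K\"ahler terms, therefore contribute at most
\begin{equation}
\delta V\sim\frac{m_*^7}{\Mpl^2\,m_\M}\,.
\end{equation}
For TeV-scale masses this is smaller than the effect of $b^5$ by $m_*/m_\M\lesssim10^{-10}$.

Small instantons are also harmless. The PQ symmetry has no $SU(2)$ or $SU(N)$ anomaly. A QCD instanton of size $\rho$ carries the factor $\rho^{-3}e^{-2\pi/\alpha_3(1/\rho)}=\Mpl^3e^{-176}$ once the heavy fields are integrated out. With one TeV-scale insertion this is of order $10^{-14}\chi$, even before the suppression from the light fermion zero modes.

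We can now use equation~\eqref{eq:shift} with $|n|=\mathcal A=5$. Absorb $\kappa$ and $\tilde\kappa$ into the soft coefficients of the two operators, and let $m$ be the larger of these. With equation~\eqref{eq:order} we obtain our main result,
\begin{equation}
\label{eq:main}
\theta_{\rm eff}\leq\frac{2m\big(|b|^5+|\tilde b|^5\big)}{\Mpl^2\,\chi}
\leq 2.2\times10^{-14}\left(\frac{m}{\rm TeV}\right)\left(\frac{|\mu/\lambda|}{\rm TeV}\right)^5 ,
\end{equation}
for arbitrary phases. The experimental limit is met for $m=|\mu/\lambda|$ up to 4 TeV, or for $|\mu/\lambda|=1$ TeV and $m$ up to several thousand TeV. Including the supersymmetry-breaking spurion, as in the counting of Ref.~\cite{AHLR}, the operator has dimension $5N+2$.

Both $N$ and $\Lambda$ have dropped out of equation~\eqref{eq:main}. At fixed $\mu$ the result also depends only on the square of the cutoff. Replacing $\Mpl$ by $10^{17}$ GeV raises the prefactor to about $10^{-11}$.

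The decay constant does depend on $K$, and we can only estimate it. Extrapolating the weak-coupling form $K=N(|B|^{2/N}+|\tilde B|^{2/N})$ to $\sigma=0$ gives
\begin{equation}
f_a\sim\frac{2\Lambda}{5\sqrt N}\,,\qquad \Lambda=\Mpl\left|\frac{\mu}{\lambda\Mpl}\right|^{1/N}.
\end{equation}
Table~\ref{tab:bench} gives the values. We stop at $N=10$ to keep the confinement scale well below the cutoff.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$&dimension&$\Lambda$ [GeV]&$m_\M$ [GeV]&$f_a$ [GeV]&$m_a$ [neV]\\
\hline
6&32&$7\times10^{15}$&$2\times10^{13}$&$1\times10^{15}$&5\\
8&42&$3\times10^{16}$&$3\times10^{14}$&$4\times10^{15}$&1.4\\
10&52&$7\times10^{16}$&$2\times10^{15}$&$9\times10^{15}$&0.6\\
\hline
\end{tabular}
\caption{Benchmarks with $|b|=|\tilde b|=1$ TeV. The last three columns are uncertain by factors of order one from the K\"ahler potential. Equations~\eqref{eq:main} and \eqref{eq:couplings} hold for every row.}
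\label{tab:bench}
\end{table}

\subsection{Mesons and gauge couplings}

For Table~\ref{tab:fields} the indices are $\ell_{1,2,3}=(\tfrac45,0,2)$ and $r_{1,2,3}=(\tfrac65,2,0)$. In each case $\ell_i+r_i=2$. Since $|\tilde b|=|b|e^{-2\sigma}$, equation~\eqref{eq:threshold} becomes
\begin{equation}
\alpha_i^{-1}(\Mpl)=\bar\alpha_i^{-1}-\frac1\pi\ln\left|\frac{\lambda\Mpl}{\mu}\right|-\frac{\ell_i\,\sigma}{\pi}+\frac{\ln|C_i|}{2\pi}\,.
\end{equation}
The large logarithm is the same for the three couplings and is independent of $N$. One-loop unification is therefore preserved, up to ordinary threshold corrections from $\sigma$ and the $C_i$. For $|\mu/\lambda|=1$ TeV and $|C_i|=1$,
\begin{equation}
\label{eq:couplings}
\alpha_{1,2,3}^{-1}(\Mpl)=(8.9-0.25\,\sigma,\quad 13.9,\quad 16.7-0.64\,\sigma)\,.
\end{equation}
Below $m_\M$ the running is that of the MSSM. Above it, all three beta function coefficients increase by $N$ and are positive. The couplings are thus perturbative at all scales up to $\Mpl$.

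The contrast with equation~\eqref{eq:nogo} has a simple origin. In both models the running involves two powers of a baryon. In Ref.~\cite{AHLR} the quality comes from a single power. Here it comes from five, because the three SM families supply three more units of anomaly without adding to the running.

The $\Z_5$ also suppresses proton decay. The operators $qqqL$ and $u^cu^cd^ce^c$ have $P=1$, so they require an extra factor $\tilde b/\Mpl\lesssim10^{-15}$. The neutrino mass operator $(LH_u)^2$ has $P=0$ and is allowed. Exchange of triplet mesons does generate the dimension-six operator $qq(u^ce^c)^\dagger$, with coefficient of order $(\Lambda/\Mpl)^2/m_\M^2\sim1/\Lambda^2$. For $N=6$ and first-family couplings of order one, this is comparable to gauge boson exchange in a unified theory, and so near present limits. It is much smaller for $N\geq8$.

\section{Conclusion}

For the baryon axion of SQCD, holomorphy ties the size of PQ violation to the running of the SM couplings. With TeV-scale superpartners, ordinary symmetries acting on the new sector alone cannot give both high quality and weak coupling at the Planck scale. Both follow if the baryon generates the $\mu$ term. The symmetry that forbids the bare term is then a $\Z_5$, and the leading operator moves from dimension $N_c+2$ to $5N_c+2$. The resulting axion has a mass near a neV and $E/N=2/3$.

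The construction has limitations. It predicts a large decay constant and does not cover the range $f_a\lesssim10^{12}$ GeV. It therefore needs PQ breaking before inflation and a small misalignment angle or late dilution. We have not studied this cosmology, including the saxion and the selection of the baryonic branch. The smallness of $\mu$ is dynamical, but its closeness to the soft masses is an input. Finally, although the couplings unify, the triplets and doublets lie in conjugate representations of $SU(N)$, and an embedding in a unified gauge group remains to be found.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. 38 (1977) 1440; S.~Weinberg, Phys. Rev. Lett. 40 (1978) 223; F.~Wilczek, Phys. Rev. Lett. 40 (1978) 279.
\bibitem{nEDM} C.~Abel et al., Phys. Rev. Lett. 124 (2020) 081803.
\bibitem{quality} M.~Kamionkowski and J.~March-Russell, Phys. Lett. B 282 (1992) 137; R.~Holman et al., Phys. Lett. B 282 (1992) 132; S.~M.~Barr and D.~Seckel, Phys. Rev. D 46 (1992) 539.
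\bibitem{composite} L.~Randall, Phys. Lett. B 284 (1992) 77; M.~Redi and R.~Sato, arXiv:1602.05427; L.~Vecchi, arXiv:2106.15224; R.~Contino, A.~Podo and F.~Revello, arXiv:2112.09635.
\bibitem{AHLR} P.~Agrawal, A.~Hook, V.~Loladze and M.~Reig, \emph{Axion Quality Problem: Keep Calm and Baryon}, arXiv:2510.07366.
\bibitem{KN} J.~E.~Kim and H.~P.~Nilles, Phys. Lett. B 138 (1984) 150; E.~J.~Chun, J.~E.~Kim and H.~P.~Nilles, Nucl. Phys. B 370 (1992) 105.
\bibitem{discrete} K.~S.~Babu, I.~Gogoladze and K.~Wang, hep-ph/0212339; K.~Harigaya, M.~Ibe, K.~Schmitz and T.~T.~Yanagida, arXiv:1308.1227; J.~Davighi, A.~Greljo and X.~Ponce D\'iaz, arXiv:2609.01712.
\bibitem{BM} P.~N.~Bhattiprolu and S.~P.~Martin, \emph{High-quality axions in solutions to the $\mu$ problem}, arXiv:2106.14964.
\bibitem{CY} G.~Choi and T.~T.~Yanagida, \emph{High quality axion in supersymmetric models}, arXiv:2209.09290.
\bibitem{LT} B.~Lillard and T.~M.~P.~Tait, \emph{A High Quality Composite Axion}, arXiv:1811.03089.
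\bibitem{GMNQ} T.~Gherghetta, H.~Murayama, B.~Noether and P.~Qu\'ilez, \emph{A High-Quality Axion from Exact SUSY Chiral Dynamics}, arXiv:2508.21813.
\bibitem{Seiberg} N.~Seiberg, Phys. Rev. D 49 (1994) 6857, hep-th/9402044.
\bibitem{rescaling} K.~Konishi, Phys. Lett. B 135 (1984) 439; N.~Arkani-Hamed and H.~Murayama, hep-th/9707133.
\bibitem{chi} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, arXiv:1511.02867.
\bibitem{SW} P.~Svrcek and E.~Witten, hep-th/0605206.
\bibitem{IR} L.~E.~Ib\'a\~nez and G.~G.~Ross, Phys. Lett. B 260 (1991) 291; T.~Banks and M.~Dine, hep-th/9109045.
\bibitem{AHR} N.~Arkani-Hamed and R.~Rattazzi, hep-th/9804068; M.~A.~Luty and R.~Rattazzi, hep-th/9908085.
\bibitem{Bonnefoy} Q.~Bonnefoy, \emph{Heavy fields and the axion quality problem}, arXiv:2212.00102.
\end{thebibliography}

\end{document}
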